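\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sF}{\mathsf F}
\newcommand{\back}{\overleftarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\title{Time-reversal of chordal $\SLE_\kappa(\underline\rho)$ for all $\kappa$,\\ with boundary and interior force points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the time reversal of chordal $\SLE_\kappa(\underline\rho)$ for every $\kappa>0$ and all boundary force points whose partial sums of weights exceed $-2$. For $\kappa\le8$ and curves that do not fill the boundary, Yu showed, building on work of Zhan, that the reversal is an $\SLE_\kappa(\underline{\hat\rho})$ weighted by conformal derivatives and divided by a constant. We extend this formula to all $\kappa>0$; for $\kappa>8$ the curve has to be resampled inside its outer boundary. We also allow force points in the interior, and we evaluate the constant as a ratio of gamma functions depending only on the total weights at the two ends of the curve. Boundary-filling curves are reversed in terms of space-filling SLE.
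\end{abstract}

\section{Introduction}

The chordal Schramm--Loewner evolution $\SLE_\kappa$ \cite{Sch00} grows from one boundary point towards another, and its definition does not relate the two directions. That its time reversal is again $\SLE_\kappa$ was proved by Zhan \cite{Zha08b} for $\kappa\le4$ and by Miller and Sheffield \cite{MS16c} for $\kappa\in(4,8)$. For $\kappa=8$ it follows from \cite{LSW04}. For $\kappa>8$ the reversal is a different process, identified in \cite{MS17}.

The $\SLE_\kappa(\underline\rho)$ processes \cite{LSW03} are variants that are attracted or repelled by marked force points. Zhan \cite{Zha22} found their reversal when all force points lie on one side of the origin, and conjectured a formula for two sides, which Yu \cite{Yu23} proved. Yu's theorem requires $\kappa\le8$, and the case $\kappa>8$ is pointed out there as unknown. It also requires real force points, excludes boundary filling, and contains an undetermined constant. This paper addresses these four points.

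We first fix notation; the processes are defined in Section~\ref{sec:ig}. Let $\rho_*=(-2)\vee(\frac\kappa2-4)$ and $J(z)=-1/z$. Curves are taken up to increasing reparametrization, and $\cR$ denotes time reversal. A \emph{configuration} $\mu$ consists of initial weights $a=(a^L,a^R)$ at $0^-,0^+$ and distinct force points $z_1,\dots,z_n\in\overline\bbH\setminus\{0\}$, with weights $\rho_j\in\bbR$ and sides $q_j\in\{L,R\}$. Negative points have side $L$, positive points have side $R$, and interior points may have either side. The \emph{final weights} are
\[
b^q=a^q+\sum_{j:\,q_j=q}\rho_j,\qquad q\in\{L,R\}.
\]
We call $\mu$ \emph{real} if all $z_j$ are real. Its \emph{height} $r(x)$ at a point $x$ on side $q$ is then $a^q$ plus the weights of the force points between $0$ and $x$. The \emph{reversed configuration} $\hat\mu$ has initial weights $(b^R,b^L)$, force points $J(z_j)$, weights $-\rho_j$, and the opposite sides.

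Let $\eta$ be a curve in $\overline\bbH$ from $0$ to $\infty$. Each component of $\bbR\setminus\eta$ borders a component $D$ of $\bbH\setminus\eta$. We call $D$, together with that interval, a left or right \emph{bay}. Let $\sigma_D$ and $\xi_D$ be the ends of the interval, with $|\sigma_D|<|\xi_D|\le\infty$, and let $\psi_D:D\to\bbH$ be a conformal map sending them to $0$ and $\infty$. For a bay on side $q$, let $r_D$ be $a^q$ plus the weights in the bays between $0$ and $D$.

\begin{definition}
Suppose $a^q,b^q>\rho_*$ for $q\in\{L,R\}$. A curve is \emph{admissible} for $\mu$ if each $z_j$ lies in a bay $D_j$ on side $q_j$, and $r_D>\rho_*$ for every bay $D$. Let $\sP_\mu$ be the law of the $\SLE_\kappa(\underline\rho)$ with configuration $\mu$, restricted to admissible curves, and set
\begin{equation}\label{eq:Phi}
\Phi_\mu(\eta)=\prod_{j=1}^n\left|\frac{z_j\,\psi_{D_j}'(z_j)}{\psi_{D_j}(z_j)}\right|^{\alpha(\rho_j)},\qquad \alpha(\rho)=\frac{\rho(\kappa-4)}{2\kappa}.
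\end{equation}
\end{definition}

If $\mu$ is real and $r>\rho_*$, almost every curve is admissible, so $\sP_\mu$ is the whole law. We build on two earlier results. The first is contained in \cite[Theorem 1.2]{MS16c} and \cite[Theorem 1.19]{MS17}.

\begin{thma}
Let $\eta$ be an $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ with force points $0^-,0^+$. If $\kappa\in(4,8)$, then $\cR(J\circ\eta)$ has the law of $\eta$. If $\kappa\ge8$, it is an ordinary $\SLE_\kappa$.
\end{thma}

The second is the main theorem of \cite{Yu23}. We use it only for $\kappa\le4$.

\begin{thmb}
Let $\kappa\in(0,8]$ and let $\mu$ be real with $r>\rho_*$. There is $Z\in(0,\infty)$ such that the image of $\sP_\mu$ under $\eta\mapsto\cR(J\circ\eta)$ is $Z^{-1}\Phi_{\hat\mu}\sP_{\hat\mu}$.
\end{thmb}

For $\kappa>4$ the curve has simple left and right outer boundaries $\eta_L,\eta_R$. We call the components of the region between them \emph{pockets}. Given a measure $\mathsf Q$ on such curves and $\kappa>8$, let $\mathsf Q^\sharp$ be obtained by keeping $\eta_L,\eta_R$ and replacing the curve in each pocket by an independent ordinary $\SLE_\kappa$. For $\kappa\le8$ let $\mathsf Q^\sharp=\mathsf Q$. Finally, put
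\begin{equation}\label{eq:G}
A(w)=\frac{\Gamma(2w/\kappa)}{\Gamma(\frac w2+1-\frac\kappa4)},\qquad
G(a)=\frac{A(a^L+2)\,A(a^R+2)}{A(a^L+a^R+4)}.
\end{equation}
Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\kappa>0$, and let $\mu$ be any configuration with $a^q,b^q>\rho_*$ for $q\in\{L,R\}$. The image of $\sP_\mu$ under $\eta\mapsto\cR(J\circ\eta)$ is
\[
\frac1Z\big(\Phi_{\hat\mu}\sP_{\hat\mu}\big)^\sharp,\qquad\text{where}\qquad Z=\frac{G(a)}{G(b)}.
\]
\end{theorem}

For interior force points one sums over the choices of sides. The reversal is then a mixture, since its initial weights depend on the side on which each point ends up. For real $\mu$ with $r>\rho_*$, applying the theorem to $\hat\mu$ and taking total masses gives an exact joint moment, valid for all $\kappa>0$ and all locations of the force points:
\begin{equation}\label{eq:moment}
\sP_\mu[\Phi_\mu]=G(b)/G(a).
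\end{equation}

The remaining real configurations have $\kappa>4$ and some heights in $(-2,\frac\kappa2-4]$, where the curve can fill the boundary. The outer boundaries are still $\SLE_{16/\kappa}(\underline\rho)$ flow lines from $\infty$ to $0$, which now run along the filled intervals; see (F3) in Section~\ref{sec:ig}.

\begin{theorem}\label{thm:fill}
Let $\kappa>4$, and let $\eta$ be the $\SLE_\kappa(\underline\rho)$ of a real configuration with $r>-2$. Sample the flow lines $\eta_L,\eta_R$ from $\infty$ to $0$. In each pocket, independently, run a space-filling $\SLE_\kappa(\underline\rho)$ in the same direction, with height $\frac\kappa2-4-r(x)$ on the real intervals in the boundary of the pocket and height $0$ elsewhere. Let $\gamma$ be the concatenation.
\begin{enumerate}
\item[(i)] If $\kappa\ge8$, then $\cR(\eta)$ has the law of $\gamma$. In particular, if $0\le r\le\frac\kappa2-4$, then $\cR(J\circ\eta)$ is exactly the $\SLE_\kappa(\underline\rho)$ with initial weights $(\frac\kappa2-4-b^R,\frac\kappa2-4-b^L)$ and weights $+\rho_j$ at $J(z_j)$.
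\item[(ii)] If $\kappa<8$, then $\cR(\eta)$ has the law of $\gamma$ after we delete, in each pocket, the time intervals in which $\cR(\gamma)$ fills a region it has already cut off from its target.
\end{enumerate}
\end{theorem}

Part (ii) does not give a Loewner equation for the reversal. By \cite[Theorem 1.3]{MS16c}, already for force points at $0^\pm$ with a weight below $\frac\kappa2-4$, that reversal is not an $\SLE_\kappa(\underline\rho)$ for any weights. We also do not treat curves that hit an interior force point or close a loop around one.

Some cases of \eqref{eq:moment} were known. Zhan's formulas \cite{Zha22} give the constant when one side has no force points. For $\kappa<4$ and one force point away from the origin, Ang, Sun and Yu \cite[Theorem 1.4]{ASY22} computed all moments of the conformal derivative by conformal welding. Our proof of the corresponding case, Lemma~\ref{lem:one}, is direct, but it borrows from \cite{AHS24} the idea of composing two curves to get a shift equation. Force points away from the origin were also considered in \cite{MS16b}, for curves that avoid the boundary.

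Our main tool is an explicit density for moving force points inside a bay, derived from the Schramm--Wilson martingale \cite{SW05}. Its behaviour under reversal reduces Theorem~\ref{thm:main} to real configurations and shows that $Z$ depends only on $(a,b)$. For $\kappa<4$ we then find $Z$ from a hypergeometric martingale, the shift equation, and a separation of scales. As in \cite{MS16c,Yu23}, duality carries the result to $\kappa>4$. Theorem~\ref{thm:fill} combines the reflection argument of \cite{MS17} with a boundary-filling version of duality.

Section~\ref{sec:ig} recalls the facts we need from imaginary geometry, and Section~\ref{sec:move} derives the density. Theorems~\ref{thm:main} and~\ref{thm:fill} are proved in Sections~\ref{sec:main} and~\ref{sec:fill}.

\section{Preliminaries}

We write $\mathsf Q[f]=\int f\,d\mathsf Q$, and $f\mathsf Q$ for the measure with density $f$. For a Loewner curve, $H_t$ is the unbounded component of $\bbH\setminus\eta([0,t])$, $g_t:H_t\to\bbH$ is the Loewner map, and $W_t$ is the driving function. The images of the leftmost and rightmost real points of the hull are $V_t^L\le W_t\le V_t^R$.

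\subsection{$\SLE_\kappa(\underline\rho)$ and imaginary geometry}\label{sec:ig}

The process with configuration $\mu$ is driven by
\[
dW_t=\sqrt\kappa\,dB_t+\sum_q\frac{a^q\,dt}{W_t-V_t^q}+\sum_j\mathrm{Re}\,\frac{\rho_j\,dt}{W_t-g_t(z_j)}.
\]
Replace each interior force point by two charges $\rho_j/2$, at $z_j$ and $\bar z_j$, and regard a real force point as one charge $\rho_j$. List the resulting points and charges as $(y_p,c_p)$. With $\Delta(c)=c(c+4-\kappa)/(4\kappa)$, set
\begin{equation}\label{eq:N}
N_t^\mu=\prod_p\Big(|g_t'(y_p)|^{\Delta(c_p)}|g_t(y_p)-W_t|^{\frac{c_p}\kappa}\prod_q|g_t(y_p)-V_t^q|^{\frac{c_pa^q}{2\kappa}}\Big)\prod_{p<p'}|g_t(y_p)-g_t(y_{p'})|^{\frac{c_pc_{p'}}{2\kappa}}.
\end{equation}
By It\^o's formula, as in \cite{SW05}, this is a local martingale for $\SLE_\kappa(a^L;a^R)$ until some $z_j$ is hit or swallowed. Weighting by $N^\mu_t/N^\mu_0$ gives the process above up to that time. If at that time the curve closes a bay on side $q$, we remove the force points in the bay, add their weights to $a^q$, and continue, provided the new weight exceeds $\rho_*$. The measure $\sP_\mu$ is the resulting law, restricted to the event that we obtain a continuous admissible curve from $0$ to $\infty$. For real $\mu$ this agrees with the usual definition.

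We use four facts about real configurations with $r>-2$. We call $r+2$ the \emph{shifted height}.

\smallskip
\noindent\textbf{(F1) Coupling} \cite[Theorems 1.1--1.3 and 2.4, Section 5]{MS16a}.
Let $\lambda=\pi/\sqrt\kappa$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$. Give height $0$ to both sides of $\eta([0,t])$. Let $\mathfrak h_t^0$ be the bounded harmonic function on $\bbH$ equal to $\lambda(1+\text{height})$ to the right of $W_t$ and $-\lambda(1+\text{height})$ to its left, with heights transported by $g_t$. Put $\mathfrak h_t=\mathfrak h_t^0\circ g_t-\chi\arg g_t'$. The curve $\eta$ is continuous and tends to $\infty$. It can be coupled with a Gaussian free field (GFF) $h$ that determines it, so that given $\eta$ up to a stopping time $\tau$, the field in $H_\tau$ is a GFF with mean $\mathfrak h_\tau$. Conversely, a continuous curve with continuous driving function is this $\SLE_\kappa(\underline\rho)$ if each $\mathfrak h_t(z)$ is a continuous local martingale until $z$ is swallowed. The curve avoids intervals where $r\ge\frac\kappa2-2$. If $r>\rho_*$, it a.s.\ avoids any given nonzero real point.

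\smallskip
\noindent\textbf{(F2) Two flow lines} \cite[Sections 6--7]{MS16a}, \cite[Proposition 2.1]{Yu23}.
Let $\kappa<4$ and $w>0$, and let $s$ be a positive step function on $\bbR$. There is a law $\sF_{s,w}$ on pairs $(\eta_1,\eta_2)$ of flow lines from $0$ to $\infty$ with the following properties and their mirror images. The curve $\eta_1$ has shifted heights $s$ on $\bbR_-$ and $s+w$ on $\bbR_+$. Given $\eta_1$, the curve $\eta_2$ is an independent $\SLE_\kappa(\underline\rho)$ in each right bay of $\eta_1$, with shifted height $w$ along $\eta_1$ and $s$ along $\bbR_+$. We write $\back\sF_{s,w}$ for the corresponding pair grown from $\infty$ to $0$, with the same function $s$.

\smallskip
\noindent\textbf{(F3) Duality} \cite[Theorem 1.4, Section 7.4.3, Proposition 7.30]{MS16a}; see also \cite{Zha08a,Dub09}.
Let $\kappa>4$, and put
\[
\tilde\kappa=\frac{16}\kappa,\qquad \omega(r)=\frac4\kappa\Big(r+4-\frac\kappa2\Big),\qquad w_0=2-\frac8\kappa .
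\]
The outer boundaries $\eta_L,\eta_R$ of $\eta$ are the $\SLE_{\tilde\kappa}$-type flow lines of the field from $\infty$, with angles $\pm\pi/2$. The curve $\eta$ visits the points of each in reverse order. If $r>\frac\kappa2-4$, the pair has law $\back\sF_{\omega\circ r,w_0}$ with parameter $\tilde\kappa$, and given the pair, $\eta$ is an independent $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in each pocket. In general, $\eta_q$ reaches its continuation threshold when it meets an interval on side $q$ where $r\le\frac\kappa2-4$. It then runs along $\bbR$ towards $0$ for as long as this inequality holds, and restarts as a flow line of the same angle.

\smallskip
\noindent\textbf{(F4) Space-filling SLE} \cite[Section 1.2.3, Theorem 1.16]{MS17}.
Let $\kappa>4$ and $-2<r<\frac\kappa2-2$. The flow lines of angles $\pm\pi/2$ from an interior point $z$ divide the domain into the points before $z$ and the points after $z$. Exchanging the two angles exchanges the two parts. Space-filling $\SLE_\kappa(\underline\rho)$ is the continuous curve that visits points in this order. Deleting the time intervals in which it fills regions already cut off from its target gives the $\SLE_\kappa(\underline\rho)$ of the same field. Nothing is deleted if $\kappa\ge8$ and $r\le\frac\kappa2-4$.

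\subsection{Moving the force points inside a bay}\label{sec:move}

We extend $\psi_D$ by reflection across the interval of $D$. The next lemma is stated for right bays; left bays are symmetric.

\begin{lemma}\label{lem:close}
Let $D$ be a right bay of a continuous Loewner curve from $0$ to $\infty$, and let $T\le\infty$ be the time at which the curve reaches $\xi_D$. Fix $x_0\in(\sigma_D,\xi_D)$ and put $s_t=g_t(x_0)-V_t^R$. As $t\uparrow T$,
\[
\frac{g_t-V_t^R}{s_t}\to\frac{\psi_D}{\psi_D(x_0)}\quad\text{locally uniformly in the reflected domain},\qquad \frac{V_t^R-W_t}{s_t}\to\infty .
\]
\end{lemma}

\begin{proof}
For $t$ near $T$ we have $V_t^R=g_t(\sigma_D)$. Start a Brownian motion at $y\in D\cap\bbH$. The set $\eta([t,T])$ shrinks to $\xi_D$. So with probability tending to $1$ the Brownian motion leaves $D$ at a point outside this set, and that point is also its exit point from $H_t$. Hence, for $x\in\{\sigma_D,x_0\}$, the harmonic measure of $(x,\infty)$ in $H_t$ converges to that of $(x,\xi_D)$ in $D$. These two numbers determine $(g_t(y)-V_t^R)/s_t$. This gives pointwise convergence, which is locally uniform by normality.

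Such an exit point cannot lie on the part of $\partial H_t$ to the left of the tip. Otherwise $D$ would contain a crosscut of $H_t$, disjoint from $\eta([t,T])$, separating the tip from $\xi_D$. So the harmonic measure of $(-\infty,W_t)$ seen from $g_t(y)$ tends to $0$, which is the second claim.
\end{proof}

Write $p\in D$ if $y_p$ or $\bar y_p$ lies in the bay $D$, and let $C_D=\sum_{p\in D}c_p$. For an admissible curve define
\[
\cE_D^\mu=\prod_{p\in D}|\psi_D'(y_p)|^{\Delta(c_p)}|\psi_D(y_p)|^{\frac{c_pr_D}{2\kappa}}\prod_{\substack{p<p'\\ p,p'\in D}}|\psi_D(y_p)-\psi_D(y_{p'})|^{\frac{c_pc_{p'}}{2\kappa}},\qquad
K_\mu=\frac1{N_0^\mu}\prod_D\cE_D^\mu .
\]
Multiplying $\psi_D$ by $s>0$ multiplies $\cE^\mu_D$ by $s^{\Delta(r_D+C_D)-\Delta(r_D)}$. For $\mu,\mu'$ with the same initial weights, let $E(\mu,\mu')$ be the set of curves that are admissible for both and for which the two values of $C_D$ agree in every bay. On this set $K_{\mu'}/K_\mu$ does not depend on how the maps $\psi_D$ are normalized.

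\begin{proposition}\label{prop:move}
On $E(\mu,\mu')$ we have $\sP_{\mu'}=(K_{\mu'}/K_\mu)\,\sP_\mu$.
\end{proposition}

\begin{proof}
Let $T$ be the first time a force point of $\mu$ or $\mu'$ is hit or swallowed, and put $\Lambda_t=N_t^{\mu'}/N_t^\mu$. Along localizing times $\tau_k\uparrow T$, the density between the two laws is $\Lambda_{\tau_k}/\Lambda_0$. By the Lebesgue decomposition along a filtration, the laws up to time $T$ are equivalent on the set where $\Lambda_t$ has a limit in $(0,\infty)$ as $t\uparrow T$. Their density there is $\Lambda_{T-}/\Lambda_0$.

Consider a curve in $E(\mu,\mu')$ with $T<\infty$. At time $T$ it closes a bay $D$, say on the right. Normalize $\psi_D(x_0)=1$. By Lemma~\ref{lem:close}, the factors of \eqref{eq:N} involving only $V^R$ and charges in $D$ have product
\[
s_t^{\Delta(r_D+C_D)-\Delta(r_D)}\,\cE_D^\mu\,(1+o(1)).
\]
In every other factor we may replace $g_t(y_p)$, $p\in D$, by $V_t^R$ at the cost of a factor $1+o(1)$. For the factors with $W_t$ or $V_t^L$, this is the second claim of the lemma. For those with a charge outside $D$, it holds because $s_t\to0$ while that charge stays away from $V_t^R$.

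Since $r_D$ and $C_D$ are the same for $\mu$ and $\mu'$, the powers of $s_t$, $V_t^R-W_t$ and $V_t^R-V_t^L$ cancel in $\Lambda_t$. Thus
\[
\Lambda_{T-}=\big(\cE_D^{\mu'}/\cE_D^\mu\big)\,\Lambda_T,
\]
where $\Lambda_T$ is formed from the remaining charges, with weight $r_D+C_D$ at $V^R$. Both processes restart with this weight, so we can iterate.

If $T=\infty$, all remaining charges lie in the at most two unbounded bays, and we apply the lemma on both sides. A distance between charges on opposite sides is $(V_t^R-V_t^L)(1+o(1))$, and these powers also cancel. After finitely many steps the densities telescope to $K_{\mu'}/K_\mu$.
\end{proof}

Write $\hat\eta=\cR(J\circ\eta)$. This curve is admissible for $\hat\mu$ exactly when $\eta$ is admissible for $\mu$. Its bay $J(D)$ is uniformized by $J\circ\psi_D\circ J$, and $r_{J(D)}=r_D+C_D$.

\begin{lemma}\label{lem:alg}
With these maps, $\Phi_{\hat\mu}(\hat\eta)=1/\Phi_\mu(\eta)$ and $K_{\hat\mu}(\hat\eta)=\Phi_\mu(\eta)K_\mu(\eta)$.
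\end{lemma}

\begin{proof}
Write $\psi=\psi_D$. The derivative of $J\circ\psi\circ J$ at $J(y)$ has modulus $|\psi'(y)||y|^2/|\psi(y)|^2$, which gives the first identity. For the second, use $|J(x)-J(y)|=|x-y|/|xy|$ and $\Delta(-c)=\Delta(c)+\alpha(c)$. The exponent of $|\psi(y_p)|$ in $\cE^{\hat\mu}_{J(D)}$ is
\[
-2\Delta(-c_p)+\frac{c_p(r_D+C_D)}{2\kappa}-\frac{c_p(C_D-c_p)}{2\kappa}=\frac{c_pr_D}{2\kappa}-\alpha(c_p).
\]
Therefore
\[
\cE_{J(D)}^{\hat\mu}=\cE_D^\mu\prod_{p\in D}\Big|\frac{\psi'(y_p)}{\psi(y_p)}\Big|^{\alpha(c_p)}|y_p|^{2\Delta(-c_p)} .
\]
Similarly, $b^L+b^R=a^L+a^R+\sum_pc_p$ gives $N_0^{\hat\mu}=N_0^\mu\prod_p|y_p|^{c_p^2/(2\kappa)}$. Now use $2\Delta(-c)-c^2/(2\kappa)=\alpha(c)$ and the linearity of $\alpha$.
\end{proof}

Let $\back\sP_\mu$ be the image of $\sP_{\hat\mu}^\sharp$ under $\eta\mapsto\hat\eta$. By the first identity, the conclusion of Theorem~\ref{thm:main} can be written
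\begin{equation}\label{eq:star}
\back\sP_\mu=Z\,\Phi_\mu\sP_\mu .
\end{equation}

\begin{corollary}\label{cor:transfer}
On the set $E(\mu,\mu')$, the identity \eqref{eq:star} holds for $\mu$ with a constant $Z$ if and only if it holds for $\mu'$ with the same constant.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:move} to $(\mu,\mu')$ and to $(\hat\mu,\hat\mu')$. The sets and densities involved depend only on the outer boundaries, so they are unaffected by $\sharp$. By Lemma~\ref{lem:alg}, passing from $\mu$ to $\mu'$ multiplies both sides of \eqref{eq:star} by $\Phi_{\mu'}K_{\mu'}/(\Phi_\mu K_\mu)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first treat real configurations with $r>\rho_*$, beginning with $\kappa\in(0,4)$. In this range Theorem B gives \eqref{eq:star} with $Z=1/\sP_\mu[\Phi_\mu]$, and it remains to compute the expectation. We assume $\kappa<4$ in Lemmas~\ref{lem:ab}--\ref{lem:mult}.

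\begin{lemma}\label{lem:ab}
The number $\sP_\mu[\Phi_\mu]$ depends only on $(a,b)$. Denoting it by $m(a,b)$, we have $m(a,b)\,m(b,a)=1$.
\end{lemma}

\begin{proof}
Let $\mu,\mu'$ have the same $(a,b)$, and choose $M$ so that all their force points lie in $\{1/M\le|x|\le M\}$. By \cite[Lemma 3.1]{Yu23}, applied to the imaginary axis, the curve avoids this subset of $\bbR$ with positive probability. So $\sP_\mu[E(\mu,\mu')]>0$, and Corollary~\ref{cor:transfer} shows that the two constants agree. Theorem B also gives $Z=\sP_{\hat\mu}[\Phi_{\hat\mu}]$, which equals $m(b,a)$ by reflection in the imaginary axis.
\end{proof}

\begin{lemma}\label{lem:one}
If $a^L=b^L$ or $a^R=b^R$, then $m(a,b)=G(b)/G(a)$.
\end{lemma}

\begin{proof}
By symmetry and Lemma~\ref{lem:ab}, we may take a single force point at $1$, of weight $\rho>0$. Write $m_{u,v}$ for the expectation when $u=a^L+2$ and $v=a^R+2$. We must show that it equals
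\[
f_{u,v}=\frac{A(v+\rho)\,A(u+v)}{A(v)\,A(u+v+\rho)} .
\]
Put $X=g_t(1)-W_t$, $Y=V_t^R-W_t$, $z=Y/X$ and $Q=g_t'(1)/(X-Y)$. Then
\[
d\log Q=\frac{2(1-z)}{zX^2}\,dt .
\]
By Lemma~\ref{lem:close}, as the bay of $1$ closes, $z\to1$ and $Q^{\alpha(\rho)}\to\Phi_\mu$. Since $Q\ge1$ and $\alpha(\rho)<0$, we get $m_{u,v}\le1$.

\emph{Step 1: $u=2$.} In this case
\[
dz=(1-z)\Big(\frac vz+\rho+2-\kappa\Big)\frac{dt}{X^2}-\sqrt\kappa\,(1-z)\frac{dB}X .
\]
So $Q^{\alpha(\rho)}F(z)$ is a local martingale if $F$ is smooth on $[0,1)$ and
\[
z(1-z)F''+\tfrac2\kappa\big(v+(\rho+2-\kappa)z\big)F'+\tfrac4\kappa\alpha(\rho)F=0 .
\]
The function $F={}_2F_1(1-\frac4\kappa,-\frac{2\rho}\kappa;\frac{2v}\kappa;\cdot)$ is such a solution. It is continuous on $[0,1]$ because $(2v+2\rho+4)/\kappa>1$. The local martingale is therefore bounded, and Gauss's formula gives
\[
m_{2,v}=\frac1{F(1)}=\frac{\beta(v+\rho)}{\beta(v)},\qquad \beta(v)=\frac{\Gamma(2v/\kappa)}{\Gamma((2v+4)/\kappa-1)}=\frac4\kappa\,\frac{A(v)}{A(v+2)} .
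\]
Thus $m_{2,v}=f_{2,v}$.

\emph{Step 2: general $u$.} Sample $(\eta_1,\eta_2)$ from $\sF_{s,w}$, where $s$ equals $u$, $v$, $v+\rho$ on $(-\infty,0)$, $(0,1)$, $(1,\infty)$. The map for the bay of $\eta_2$ at $1$ is the composition of the map for $\eta_1$ with the map for the image of $\eta_2$. The chain rule and (F2) give
\begin{equation}\label{eq:shift}
m_{u+w,v}=m_{u,v+w}\,m_{w,v}.
\end{equation}
The function $f$ satisfies the same relation. So $m_{k,v}=f_{k,v}$ for all positive even $k$. Moreover
\[
m_{u,v+2}\,m_{2,v}=m_{u+2,v}=m_{2,v+u}\,m_{u,v},
\]
so $m_{u,v}/f_{u,v}$ is $2$-periodic in $v$. Fix an even $k>u$. For large $v$, \eqref{eq:shift} and $m\le1$ give
\[
f_{k,\,v-k+u}\le m_{u,v}\le1 .
\]
By Stirling's formula, $f_{k,v-k+u}$ and $f_{u,v}$ both tend to $1$ as $v\to\infty$. The periodic ratio therefore equals $1$.
\end{proof}

To change both weights we pass through $\mathbf 0=(0,0)$, where the process has no force points.

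\begin{lemma}\label{lem:mult}
We have $m(a,b)=m(a,\mathbf0)\,m(\mathbf0,b)$.
\end{lemma}

\begin{proof}
It suffices to prove ``$\ge$'', because the same inequality for $(b,a)$ and Lemma~\ref{lem:ab} give the converse. Put $e_L=-1$ and $e_R=1$. For $x>1$ consider three configurations:
\begin{itemize}
\item $\mu_\infty$ has initial weights $a$ and weights $-a^q$ at $e_q$;
\item $\mu_x$ has, in addition, weights $b^q$ at $e_qx$;
\item $\nu_x$ has initial weights $\mathbf0$ and only the weights $b^q$ at $e_qx$.
\end{itemize}
Fix $t>0$, and let $f=g_t-W_t$, $v^q=V_t^q-W_t$ and $y^q=f(e_q)$. Set
\[
Q_t=\prod_q\Big(\frac{f'(e_q)}{|y^q-v^q|}\Big)^{\alpha(-a^q)},\qquad \delta_t=\max_q\frac{|y^q-v^q|}{|v^q|}.
\]
Under $\sP_{\mu_\infty}$ the bays of $\pm1$ are unbounded. By Lemma~\ref{lem:close}, $Q_t\to\Phi_{\mu_\infty}$ and $\delta_t\to0$ a.s.\ as $t\to\infty$.

Now fix $\eta|_{[0,t]}$ with $\delta=\delta_t\le\delta_0$, where $\delta_0$ is a small constant, and let $x\to\infty$. Under $\sP_{\mu_x}$, the curve $\zeta=f(\eta(t+\cdot))$ has conditional law $\sP_{\nu'}$. Here $\nu'$ has initial weights $\mathbf0$, weights $a^q$ at $v^q$, weights $-a^q$ at $y^q$, and weights $b^q$ at $f(e_qx)=e_qx+O(1)$. We compare this law with $\sP_{\nu_x}$.

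Let $U_x$ be the event that $\zeta$ avoids $[-x,x]\setminus\{0\}$ and that, for both $q$,
\[
\zeta\cap B(v^q,\sqrt\delta\,|v^q|)=\emptyset,\qquad \zeta\cap B(e_qx,\sqrt x)=\emptyset,\qquad |\psi_q(v^q)|\le\sqrt\delta\,|\psi_q(e_qx)| .
\]
Here $\psi_q$ is the map of the bay containing $e_qx$. Under $\sP_{\nu_x}$ the avoidance of $[-x,x]\setminus\{0\}$ is almost sure, and by scaling the last two conditions hold with probability tending to $1$. For the remaining condition, rescale to $\sP_{\nu_1}$. Until the curve leaves $B(0,\theta)$, its law is close in total variation to that of $\SLE_\kappa$, with error tending to $0$ as $\theta\to0$. After that time it stays at positive distance from $0$. Hence
\[
\limsup_{x\to\infty}\sP_{\nu_x}[U_x^c]\le2\,\mathbb P\big[\SLE_\kappa\text{ hits }B(1,\sqrt\delta)\big],
\]
which tends to $0$ with $\delta$. The variable $\Phi_{\nu_x}$ is integrable and its law does not depend on $x$. So there is a function $\varepsilon(\delta)\to0$ such that
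\begin{equation}\label{eq:Ux}
\liminf_{x\to\infty}\sP_{\nu_x}[\Phi_{\nu_x};U_x]\ge m(\mathbf0,b)-\varepsilon(\delta).
\end{equation}

For large $x$ we have $U_x\subset E(\nu_x,\nu')$. On $U_x$, the map $\psi_q$ is univalent in the two discs on side $q$. The image of either disc omits $0$ and the image of the other. By Koebe's estimates, replacing $y^q$ by $v^q$ changes $\psi_q'$, $\psi_q$, and the $\psi_q$-distance to the far force point by factors $1+O(\sqrt\delta)$. Also
\[
|\psi_q(y^q)-\psi_q(v^q)|=|\psi_q'(v^q)|\,|y^q-v^q|\,(1+O(\sqrt\delta)).
\]
Likewise, replacing $f(e_qx)$ by $e_qx$ costs factors $1+o(1)$. The factors of $N_0$ obey the same estimates. The charges at $v^q$ and $y^q$ are opposite, and $\Delta(c)+\Delta(-c)=c^2/(2\kappa)$. We conclude that on $U_x$,
\[
K_{\nu'}/K_{\nu_x}=1+O(\sqrt\delta)+o(1).
\]
The bay of $\eta$ containing $e_q$ and $e_qx$ is uniformized by $\psi_q\circ f-\psi_q(v^q)$. The same estimates and the last condition in $U_x$ therefore give
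\[
\Phi_{\mu_x}(\eta)=Q_t\,\Phi_{\nu_x}(\zeta)\,\big(1+O(\sqrt\delta)+o(1)\big).
\]
The implied constants depend only on $\kappa,a,b$.

By \eqref{eq:N}, the density of $\eta|_{[0,t]}$ under $\sP_{\mu_x}$ with respect to $\sP_{\mu_\infty}$ tends to $1$ as $x\to\infty$. Combining Proposition~\ref{prop:move}, \eqref{eq:Ux} and Fatou's lemma, we get
\[
m(a,b)\ge\sP_{\mu_\infty}\Big[Q_t\big(1-O(\sqrt{\delta_t})\big)\big(m(\mathbf0,b)-\varepsilon(\delta_t)\big)_+\,;\ \delta_t\le\delta_0\Big].
\]
Let $t\to\infty$ and apply Fatou's lemma again.
\end{proof}

\begin{proposition}\label{prop:small}
Theorem~\ref{thm:main} holds for $\kappa\le4$ and real $\mu$ with $r>-2$.
\end{proposition}

\begin{proof}
For $\kappa=4$ we have $\Phi\equiv1$ and $G\equiv1$, so this is Theorem B. Let $\kappa<4$ and $c=(0,a^R)$. Lemma~\ref{lem:mult} gives $m(a,c)=m(a,\mathbf0)\,m(\mathbf0,c)$. Lemma~\ref{lem:one} evaluates $m(a,c)$ and $m(\mathbf0,c)$, so $m(a,\mathbf0)=G(\mathbf0)/G(a)$. Hence $m(a,b)=m(a,\mathbf0)/m(b,\mathbf0)=G(b)/G(a)$.
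\end{proof}

For $\kappa>4$ we need a version for pairs of curves. Given $s$ as in (F2), let $s_0=(s(0^-),s(0^+))$ and $s_\infty=(s(-\infty),s(+\infty))$. Put $G_w(u,v)=A(u)A(v)/A(u+v+w)$. Define $\Phi_s(\eta_1,\eta_2)$ by \eqref{eq:Phi}, taking as weights the jumps of $s$ in the direction away from $0$, and using the left bays of $\eta_1$ and the right bays of $\eta_2$.

\begin{lemma}\label{lem:pair}
For $\kappa<4$, as laws of unoriented curves,
\[
\back\sF_{s,w}=\frac{G_w(s_0)}{G_w(s_\infty)}\,\Phi_s\,\sF_{s,w}.
\]
\end{lemma}

\begin{proof}
By (F2), under both laws we may sample $\eta_1$ first and then $\eta_2$ in each right bay of $\eta_1$. Apply Proposition~\ref{prop:small}, in the form \eqref{eq:star}, to $\eta_1$ and then in each of these bays. Only finitely many bays have a density different from $1$. By the chain rule, the conformal derivatives multiply to $\Phi_s$.

The constant for $\eta_1$ is the ratio of the values of $A(u)A(v+w)/A(u+v+w)$ at $(u,v)=s_0$ and at $(u,v)=s_\infty$. The constants for the bays telescope to the corresponding ratio for $A(w)A(v)/A(v+w)$. Their product is $G_w(s_0)/G_w(s_\infty)$.
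\end{proof}

\begin{proposition}\label{prop:large}
Theorem~\ref{thm:main} holds for $\kappa>4$ and real $\mu$ with $r>\frac\kappa2-4$.
\end{proposition}

\begin{proof}
Let $s=\omega\circ r$, and mark with a tilde the quantities taken with parameter $\tilde\kappa$. By (F3), the outer boundaries have law $\back\sF_{s,w_0}$ under $\sP_\mu$ and law $\sF_{s,w_0}$ under $\back\sP_\mu$. The jump of $s$ at $z_j$ is $4\rho_j/\kappa$, and $\tilde\alpha(4\rho/\kappa)=-\alpha(\rho)$. So $\tilde\Phi_s=1/\Phi_\mu$. Substitution in \eqref{eq:G} gives
\[
\tilde A(\omega(r))=\frac1{A(r+2)},\qquad \omega(r)+\omega(r')+w_0=\omega(r+r'+2).
\]
Hence $\tilde G_{w_0}(s_0)=1/G(a)$ and $\tilde G_{w_0}(s_\infty)=1/G(b)$. Lemma~\ref{lem:pair} now gives \eqref{eq:star} for the outer boundaries, with $Z=G(a)/G(b)$.

Given the outer boundaries, the curve under $\sP_\mu$ is an independent $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in each pocket. By Theorem A, its reversal is the same process if $\kappa\le8$, and is $\SLE_\kappa$ if $\kappa>8$. In both cases this is the conditional law under $\sP_{\hat\mu}^\sharp$, after applying $J$.
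\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be arbitrary and let $\eta$ be admissible. In the interval of each bay $D$ that contains force points, choose a rational point and give it weight $C_D$. This defines a real configuration $\mu'$ with the same $(a,b)$. Its heights exceed $\rho_*$, and $\eta\in E(\mu,\mu')$.

Only countably many $\mu'$ arise, so the admissible curves are covered by countably many sets $E(\mu,\mu')$. By Propositions~\ref{prop:small} and~\ref{prop:large} and Corollary~\ref{cor:transfer}, the identity \eqref{eq:star} holds for $\mu$ on each of these sets, with $Z=G(a)/G(b)$. Both sides of \eqref{eq:star} are carried by admissible curves, so the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:fill}}\label{sec:fill}

Throughout this section $\kappa>4$ and the configuration is real. The first lemma is the reflection behind \cite[Theorem 1.19]{MS17}, written out for several force points.

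\begin{lemma}\label{lem:reflect}
Let $\eta$ be a space-filling $\SLE_\kappa(\underline\rho)$ with heights $r\in(-2,\frac\kappa2-2)$. Then $\cR(J\circ\eta)$ is a space-filling $\SLE_\kappa(\underline\rho)$ with heights $\hat r=\frac\kappa2-4-r\circ J$.
\end{lemma}

\begin{proof}
Let $h$ be the field of $\eta$. Put $\hat h=h\circ J-\chi\arg J'-\pi\chi$, where $\arg J'(z)=-2\arg z$. Since $\pi\chi=\lambda(2-\frac\kappa2)$, the boundary values of $\hat h$ are
\[
-\lambda(1+r\circ J)-\pi\chi=\lambda(1+\hat r)\ \text{ on }\bbR_+,\qquad
\lambda(1+r\circ J)+\pi\chi=-\lambda(1+\hat r)\ \text{ on }\bbR_- .
\]
The coordinate change preserves flow lines, and the constant $\pi\chi$ rotates their angles by $\pi$. So the flow lines of $\hat h$ with angles $\pm\pi/2$ are the images of those of $h$ with angles $\mp\pi/2$. By (F4), the two fields define opposite orders.
\end{proof}

Next we extend the description of the pockets in (F3) to the boundary-filling case. We follow the martingale method of \cite[Section 7.4]{MS16a}.

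\begin{proposition}\label{prop:pocket}
Suppose $r>-2$. Given $(\eta_L,\eta_R)$, the restrictions of $\eta$ to the pockets are independent. In a pocket $C$ the curve is an $\SLE_\kappa(\underline\rho)$ from the first to the last point of $C$, with height $r(x)$ on the real intervals in $\partial C$ and height $\frac\kappa2-4$ on the rest of $\partial C$.
\end{proposition}

\begin{proof}
Couple $\eta$ with $h$ as in (F1), and let $\cG_t$ be generated by $\eta_L$, $\eta_R$ and $\eta|_{[0,t]}$. We find the conditional law of $h$ given $\cG_t$ by revealing $\eta|_{[0,t]}$ first.

The curve $\eta$ visits $\eta_q$ in reverse order. So $\eta_q$ consists of an initial piece $\eta_q^t$, which ends on first meeting $\eta([0,t])$, followed by a piece of the outer boundary of $\eta([0,t])$. Thus $\cG_t$ is generated by $\eta|_{[0,t]}$, $\eta_L^t$ and $\eta_R^t$. The piece $\eta_q^t$ is also an initial piece of the outer boundary of $\eta|_{[t,\infty)}$. By (F1), and (F3) applied in $H_t$, it is a flow line of the conditional field in $H_t$, continued as in (F3) and stopped at a stopping time. By \cite[Theorem 1.1 and Proposition 6.1]{MS16a}, the conditional law of $h$ given $\cG_t$ is therefore that of a GFF off these curves. It has the boundary values of $\mathfrak h_t$ on $\partial H_t$ and flow line boundary values along $\eta_L^t$ and $\eta_R^t$.

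Fix a pocket $C$, chosen in a $\cG_0$-measurable way. It is a Jordan domain whose first and last points lie on both $\eta_L$ and $\eta_R$. Between its hitting times of these two points, $\eta$ stays in $\overline C$. Let $\varphi:C\to\bbH$ be a conformal map sending them to $0$ and $\infty$.

While $\eta$ is in $\overline C$, the unexplored part of $C$ is bounded by the two sides of $\eta$ and by untraced parts of $\partial C$. Its boundary values correspond to height $0$ on $\eta$ and to height $r(x)$ on real intervals. On the inner side of $\eta_q$ they correspond to height $\frac\kappa2-4$, as in (F3). So after the coordinate change $\varphi$, the conditional mean of $h$ is the function $\mathfrak h_t$ of (F1) for the curve $\varphi\circ\eta$ and the heights in the statement. Conditional expectations of $h$, tested against a radial bump function at $z$, form a martingale. Hence $\mathfrak h_t(z)$ is a continuous local $\cG_t$-martingale until $z$ is swallowed.

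By \cite[Proposition 6.12]{MS16a}, a continuous curve has a continuous driving function if it never enters a region it has cut off from its target, and spends no interval of time in the boundary or in its own past. The curve $\varphi\circ\eta$ inherits these properties from $\eta$, except possibly along $\partial C\cap\bbH$. There they hold because, for $\kappa>4$, no nontrivial piece of $\eta$ is contained in a simple arc.

The converse part of (F1) now identifies the law of $\varphi\circ\eta$. It does so conditionally on $\cG_\tau$, where $\tau$ is the entrance time of $C$. This $\sigma$-algebra contains the curve in all earlier pockets, so independence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
By (F3), the real intervals in the boundary of a pocket have $r\le\frac\kappa2-4$. So all the heights in Proposition~\ref{prop:pocket} lie in $(-2,\frac\kappa2-4]$. By (F4), in each pocket $\eta$ can be obtained from an independent space-filling $\SLE_\kappa(\underline\rho)$ with these heights by deleting the stated time intervals. Nothing is deleted when $\kappa\ge8$. By Lemma~\ref{lem:reflect}, the reversed space-filling curves have height $\frac\kappa2-4-r(x)$ on real intervals and height $0$ elsewhere. Their concatenation therefore has the law of $\gamma$. This proves (ii) and the first claim of (i).

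If $\kappa\ge8$ and $0\le r\le\frac\kappa2-4$, the only pocket is $\bbH$. The reflected heights again lie in $[0,\frac\kappa2-4]$, so by (F4) the reversed curve is an ordinary $\SLE_\kappa(\underline\rho)$. The function $\frac\kappa2-4-r\circ J$ has the stated values at $0^\pm$. It jumps by $+\rho_j$ at $J(z_j)$ in the direction away from $0$.
\end{proof}

\end{document}
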